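\documentclass[11pt,reqno]{article}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Beta}{\mathrm{Beta}}
\newcommand{\UL}{\mathrm{UL}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{\large\bf P\'OLYA URNS WITH IMMIGRATION: THE LIMIT LAW FOR EVERY INTER-ARRIVAL DISTRIBUTION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the P\'olya urn of Pek\"oz, R\"ollin and Ross, in which an extra black ball arrives at each epoch of a renewal process. With no moment or tail assumption on the inter-arrival distribution, we show that the number of white balls, divided by an explicit deterministic sequence, converges almost surely to a positive limit. We find the law and the moments of the limit explicitly, and we give necessary and sufficient conditions for the usual power scaling to be correct and for convergence in $L^p$. The limit law differs from the one stated by Pek\"oz, R\"ollin and Ross whenever the inter-arrival times are not constant, and we locate the step of their argument that fails. The proofs rest on a Markov branching process that jumps once per immigration. We also obtain the joint limit of the degrees in the associated preferential attachment graph.
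\end{abstract}

\section{Introduction and main results}

In a classical P\'olya urn the proportion of white balls tends to a beta variable. When black balls also enter from outside, both the growth rate and the limit change. \citet{PRR}, cited below as PRR with the numbering of the arXiv version, studied immigration at the epochs of a renewal process. Their distributional limit theorem assumes that the inter-arrival distribution has either all moments or a sufficiently heavy tail, and it describes the limit implicitly, through a sequence of unknown moments. Here we remove the assumptions, prove almost sure and sharp $L^p$ convergence, and compute the limit. The computation also shows that their description of the limit has to be corrected.

Let $\tau,\tau_1,\tau_2,\ldots$ be i.i.d.\ with law $\pi=(\pi_k)_{k\ge0}$ on the non-negative integers. Our only assumption, which is needed to define the model, is $\pi_0<1$. Put $T_0=0$ and $T_j=\tau_1+\dots+\tau_j$. An urn starts with $b\ge1$ black and $w\ge1$ white balls. Each draw selects a uniformly chosen ball and returns it with one more of its color. For every $j\ge1$, one black ball immigrates after draw $T_j$ (before the first draw if $T_j=0$). Let $X_n$ be the number of white balls after $n$ draws. Throughout,
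\[
v=b+w-1,\qquad \sigma=\tau+1,\qquad \mu=\E\tau\in(0,\infty],\qquad \lambda=\mu+1,\qquad \gamma=1/\lambda\in[0,1),
\]
and $C$ denotes a positive constant whose value may vary.

\subsection{The scaling and the limit laws}

Both the scaling and the limit come from one function. Let $G(u)=\E u^{\sigma}$ and
\begin{equation}\label{h}
h(u)=u\exp\biggl\{\int_0^u\frac{G(r)}{r(1-G(r))}\,dr\biggr\},\quad 0\le u<1,
\qquad\text{so that}\qquad \frac{h'(u)}{h(u)}=\frac1{u(1-G(u))}.
\end{equation}
Let $q$ be the inverse of the increasing function $h$, with $q(x)=1$ for $x\ge h(1-)$. Define
\begin{equation}\label{kappa}
H(x)=h(e^{-1/x}),\qquad \kappa_n=\frac{\bar n}{H(\bar n)},\quad\text{where }\bar n=\frac n{1-\gamma}.
\end{equation}

\begin{lemma}\label{lemH}
The function $H$ is increasing and regularly varying at infinity with index $\gamma$, and $x/H(x)$ is increasing for large $x$. Moreover, $x^{-\gamma}H(x)$ increases to
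\[
K=\lim_{u\to1}(1-u)^\gamma h(u)\in(0,\infty],
\]
and $K<\infty$ if and only if
\begin{equation}\label{cond}
\E\,\tau\log(1+\tau)<\infty\qquad\text{or}\qquad\int_1^\infty\frac{dx}{x\,\E(\tau\wedge x)}<\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{h}, $xH'(x)/H(x)=1/\ell(x)$, where $\ell(x)=\E[x(1-e^{-\sigma/x})]$ increases to $\lambda>1$. This gives all but the last assertion, and shows that $K<\infty$ exactly when $\int_1^\infty(1/\ell(x)-\gamma)\,dx/x<\infty$. If $\mu=\infty$, then $\ell(x)\asymp\E(\sigma\wedge x)\asymp\E(\tau\wedge x)$ for $x\ge1$, and we get the second condition in \eqref{cond}. If $\mu<\infty$, then $z-1+e^{-z}\asymp z\wedge z^2$ gives
\[
1/\ell(x)-\gamma\asymp\lambda-\ell(x)\asymp\E[\sigma\wedge(\sigma^2/x)],\qquad x\ge1.
\]
The integral of the last expression against $dx/x$ is $\E[\sigma\log\sigma+\sigma]$, and we get the first condition.
\end{proof}

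Our limits are built from the positive random variable $Z$ whose law is determined by
\begin{equation}\label{Z}
\begin{aligned}
\E\exp\{-(Z/x)^{\lambda}\}&=q(x)^v&&\text{if }\mu<\infty,\\
\P[Z\le x]&=q(x)^v&&\text{if }\mu=\infty,
\end{aligned}
\qquad x>0.
\end{equation}
We construct $Z$ in Proposition~\ref{propZ}. For $\mu<\infty$, Proposition~\ref{series} gives its distribution function as an everywhere convergent power series.

\subsection{Limit results for arbitrary immigration}

Let $B\sim\Beta(w,b-1)$ be independent of $Z$, with $B=1$ if $b=1$.

\begin{theorem}\label{THM1}
For all $b$, $w$ and $\pi$,
\[
X_n/\kappa_n\to X_\infty\qquad\text{almost surely,}
\]
where $X_\infty$ has the law of $BZ$. In particular, almost surely,
\begin{equation}\label{power}
\frac{X_n}{n^{\mu/(\mu+1)}}\to\frac{X_\infty}{K(1-\gamma)^{1-\gamma}},
\end{equation}
where $\mu/(\mu+1)=1$ if $\mu=\infty$. The limit in \eqref{power} is positive if \eqref{cond} holds, and zero otherwise.
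\end{theorem}

To describe the moments, define functions on $(0,1)$ by
\[
f_1(u)=vu^{v-1},\qquad f_{k+1}(u)=kf_k(u)+\gamma\frac{d}{du}\bigl[u(1-G(u))f_k(u)\bigr].
\]

\begin{theorem}\label{THM2}
For all $b$, $w$ and $\pi$, and every real $p$, we have $\E(X_n/\kappa_n)^p\to\E X_\infty^p\in(0,\infty]$. The limit is finite if and only if one of the following holds:
\begin{enumerate}
\item[$(a)$] $-w<p<\mu+1$;
\item[$(b)$] $p=\mu+1$ and $\E\,\tau\log(1+\tau)<\infty$;
\item[$(c)$] $p>\mu+1$ and $\E\,\tau^{p/(\mu+1)}<\infty$.
\end{enumerate}
If $p>0$ and the limit is finite, then $X_n/\kappa_n\to X_\infty$ in $L^p$. For $p>-w$ and any positive integer $k>\gamma p$,
\begin{equation}\label{mom}
\E X_\infty^p=\frac{\Gamma(w+p)\Gamma(v)}{\Gamma(w)\Gamma(v+p)}\cdot\frac1{\Gamma(k-\gamma p)}\int_0^1h(u)^pf_k(u)\,du.
\end{equation}
\end{theorem}

For comparison, when $\mu<\infty$, Theorem~1.2 of PRR gives convergence of the $k$th moment if $\tau$ has a moment of order greater than $2+2(k+1)/(\mu+1)$. The two theorems above answer their Question~3.7 on almost sure and $L^p$ convergence, and the part of their Question~3.4 that concerns the urn moments.

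PRR denote by $\UL(v;(a_k))$ the law with density proportional to
\[
x^{v-1}\exp\Bigl\{-v\sum_{k\ge1}a_kx^k/k\Bigr\}
\]
on the interval of positive $x$ where the series converges. After rescaling, their Theorem~1.3 with $b=1$ asserts that the urn limit $Z$ has this law with $a_k=\pi_{k-1}/\E Z^k$. This holds only in the deterministic case.

\begin{theorem}\label{THM3}
Let $Z$ satisfy \eqref{Z}, and let $a_k=\pi_{k-1}/\E Z^k$. Then $Z\sim\UL(v;(a_k))$ if and only if $\pi$ is a point mass.
\end{theorem}

Since $\E B^{it}\ne0$ for real $t$, the law of $BZ$ determines that of $Z$, so the discrepancy persists for $b>1$. It also follows that Conjecture~3.2 of PRR, on realizing a given $\UL$ law as an urn limit, fails as soon as two of the $a_k$ are positive. Their moment theorem is not affected. Example~\ref{check} gives a counterexample that can be checked by hand, and Remark~\ref{gap} identifies the faulty step.

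The idea of the proofs is as follows. Given the immigration times, the draws are mixtures of independent trials whose success probabilities are products of beta variables. Since immigrants are single balls, the second parameter of these beta variables is $1$, so minus their logarithms are exponential. When the $\tau_i$ are i.i.d., these exponentials are exactly the holding times of a Markov branching process, and $Z$ is read off from the growth of that process.

The rest of this section discusses earlier work and an application to random graphs. Section~\ref{secrep} sets up the branching process, and Section~\ref{secex} contains examples and open problems. Theorems~\ref{THM1} and~\ref{THM2} are proved in Sections~\ref{secas} and~\ref{secmom}. In Section~\ref{secUL} we prove Theorem~\ref{THM3}, and we show that the fixed point equation of PRR always has a solution, unique up to scaling.

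\subsection{Related literature}

Deterministic periodic immigration is well understood; see \citet{Janson06}, \citet{PRR16} and \citet{Kuba}. The representation by products of beta variables goes back to \citet{BBCS}. For general arrival times it is due to \citet{BRO} and \citet{Sen}, who both study degree asymptotics for a given arrival sequence. The results of S\'enizergues give almost sure convergence when the number of immigrants up to draw $n$ is $cn+O(n^{1-\varepsilon})$, which covers the case $\E\tau^{1+\delta}<\infty$. Bloem-Reddy and Orbanz also treat geometric inter-arrival times; see Example~\ref{geom}. When the numbers of immigrants at successive steps are i.i.d., almost sure limits follow, under moment conditions, from \citet{LO} or \citet{Janson24}. An $x\log x$ condition appears for a different preferential attachment model in \citet{AGS}. The last two papers use the Athreya--Karlin embedding, in which every draw is a jump. Our branching process jumps only at immigrations.

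The facts we need about the branching process itself are essentially classical. The explicit inverse of the Laplace transform of its limit is in \citet[Chapter~III]{AN}. The martingale we use is that of \citet{Heyde}, adapted to infinite means by \citet{Grey}. The two conditions in \eqref{cond} are that of \citet{KS} and the criterion for explosion, and the criterion for higher moments goes back to \citet{BD}. We include short proofs that cover finite mean, infinite mean and explosion together. To our knowledge, the link between this process and the urn is new.

\subsection{Connection to preferential attachment random graphs}

PRR associate the following graph with the urn. Start from $s$ vertices with positive integer weights $d_1,\dots,d_s$ of total $v+1\ge2$. Vertex $s+n$ sends out $\tau_n$ edges, one at a time. Each edge chooses an earlier vertex with probability proportional to its current weight, and raises that weight by one. Vertex $s+n$ then receives weight $1$. Let $d_i(n)$ be the weight of vertex $i$ at this point, with $d_i(n)=0$ for $i>s+n$.

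Let $(t_j)$ and $Z$ be the jump times and the limit constructed in Section~\ref{secrep}. Let $(D_1,\dots,D_s)$ be an independent Dirichlet$(d_1,\dots,d_s)$ vector, and put
\[
\beta_i=D_ie^{t_1}\quad(1\le i\le s),\qquad\beta_{s+j}=e^{t_{j+1}}-e^{t_j}\quad(j\ge1).
\]

\begin{corollary}\label{corPA}
For every $\pi$, almost surely, $\sup_{i\ge1}|d_i(n)/\kappa_{T_n}-\zeta_i|\to0$, where $(\zeta_i)_{i\ge1}$ has the law of $(Z\beta_i)_{i\ge1}$. In particular, the largest weight divided by $\kappa_{T_n}$ tends to $\max_i\zeta_i\in(0,\infty)$.
\end{corollary}

If $\mu<\infty$, then $\kappa_{T_n}\sim\mu^{1-\gamma}\kappa_n$, so the scaling can be taken deterministic.

\section{Branching process representation}\label{secrep}

Let $T=(T_j)_{j\ge0}$, and let $\xi_0,\xi_1,\ldots$ be standard exponential variables, independent of each other and of $T$. Take $B$ independent of all these. For $j\ge0$ and $n\ge0$, set
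\begin{gather*}
S_j=v+j+T_j,\qquad t_j=\sum_{i=0}^{j-1}\frac{\xi_i}{S_i},\qquad V_j=e^{-\xi_j/S_j},\qquad P_j=BV_0\cdots V_j=Be^{-t_{j+1}},\\
N_n=\#\{j\ge1:T_j\le n\},\qquad R_n=v+1+n+N_n.
\end{gather*}
The urn holds $R_n$ balls just before draw $n+1$, and $S_j$ balls just before the $j$th immigrant is added. Given $T$, the $V_j$ are independent with laws $\Beta(S_j,1)$.

The process equal to $S_j$ on $[t_j,t_{j+1})$ is a Markov branching process. It starts from $v$ individuals, each of which produces, at rate one, litters distributed as $\sigma$. It may explode.

Let $\G$ be the $\sigma$-field generated by $T$, $B$ and $(\xi_j)$. The next lemma is the beta representation mentioned above.

\begin{lemma}\label{rep}
Given $\G$, let $I_1,I_2,\ldots$ be independent indicators with $\P[I_{n+1}=1\mid\G]=P_{N_n}$. Then $X_n=w+I_1+\dots+I_n$, $n\ge0$, is a realization of the urn process with immigration times $T$, and
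\begin{equation}\label{post}
\E[P_{N_n}\mid T,X_0,\dots,X_n]=X_n/R_n.
\end{equation}
\end{lemma}

\begin{proof}
Condition on $T$ and go through the draws and immigrations in order. We claim that if $j$ immigrants have arrived and there are $x$ white and $y$ black balls, then $P_j\sim\Beta(x,y)$ given the draws so far. Recall that the product of independent $\Beta(x,y)$ and $\Beta(x+y,1)$ variables is $\Beta(x,y+1)$. Thus $P_0\sim\Beta(w,b)$. A draw preserves the claim by Bayes' formula. At the $j$th immigration we have $x+y=S_j$, and $P_{j-1}$ is multiplied by $V_j$, which is independent of $P_{j-1}$ and the earlier draws. This also preserves the claim. Hence \eqref{post} holds, and it says that each draw follows the urn rule.
\end{proof}

From now on we use this realization. Let $Z_j=e^{-t_j}H(S_j)$, $Z^*=\sup_jZ_j$ and $Z_*=\inf_jZ_j$.

\begin{proposition}\label{propZ}
Almost surely, $Z_j$ converges to a limit $Z\in(0,\infty)$, and $Z$ satisfies \eqref{Z}. For $x>0$,
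\begin{equation}\label{max}
\P[Z^*>x]\le3\,\P[Z>x/2],\qquad\P[Z_*<x]\le e\,x^v.
\end{equation}
\end{proposition}

\begin{proof}
Fix $x>0$ and let $\varphi(t)=q(xe^t)$. By \eqref{h}, $\varphi$ is continuously differentiable and $\varphi'=\varphi(1-G(\varphi))$; this remains true where $\varphi=1$. Hence, for $m\ge1$,
\[
\frac{d}{dr}\bigl[e^{-mr}\varphi(t+r)^m\bigr]=-me^{-mr}\varphi(t+r)^mG(\varphi(t+r)).
\]
Integrating over $r>0$ gives $\varphi(t)^m=\E\,\varphi(t+\xi_0/m)^{m+\sigma}$, with $\xi_0$ and $\sigma$ independent. Therefore
\[
M_j(x)=q(xe^{t_j})^{S_j}
\]
is a martingale for the filtration $(\F_j)$ generated by $(S_j,t_j)$. It takes values in $[0,1]$ and has mean $q(x)^v$. Call its almost sure limit $M(x)$. By the definitions of $q$ and $H$, for $y>0$,
\begin{equation}\label{equiv}
M_j(x)\ge e^{-y}\iff x\ge Z_j\,\frac{H(S_j/y)}{H(S_j)},
\end{equation}
and the last ratio tends to $y^{-\gamma}$ by Lemma~\ref{lemH}.

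Work on the event that $M_j(x)$ converges for all rational $x>0$, and let $z\in[0,\infty]$ be a subsequential limit of $(Z_j)$. By \eqref{equiv}, $M(x)\ge e^{-y}$ if $x>zy^{-\gamma}$, and $M(x)\le e^{-y}$ if $x<zy^{-\gamma}$. As $y$ is arbitrary,
\begin{equation}\label{M}
M(x)=\exp\{-(z/x)^\lambda\}\quad\text{if }\gamma>0,\qquad M(x)=\mathbf 1\{z<x\}\quad\text{if }\gamma=0\text{ and }x\ne z.
\end{equation}
In both cases $M$ determines $z$, so $Z_j$ has a limit $Z\in[0,\infty]$. Taking expectations in \eqref{M} and using the continuity of $q$ gives \eqref{Z}. Since $q(0)=0$ and $q(\infty)=1$, we have $0<Z<\infty$ almost surely. The same argument gives \eqref{M}, with $z=Z$, for any fixed real $x>0$.

Let $J=\inf\{j:Z_j>x\}$. On $\{J<\infty\}$, \eqref{equiv} with $y=1$ and \eqref{M} give
\[
e^{-1}\ge M_J(x)=\E[M(x)\mid\F_J]\ge e^{-1/2}\,\P[Z\le x/2\mid\F_J].
\]
Thus $\P[Z>x/2]\ge(1-e^{-1/2})\P[J<\infty]$, which implies the first bound in \eqref{max}. If $Z_*<x$, then $M_j(x)\ge e^{-1}$ for some $j$. The second bound follows from Doob's inequality and $q(x)\le x$.
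\end{proof}

\section{Examples and open problems}\label{secex}

\subsection{Explicit choices of $\pi$}

\begin{example}[Deterministic $\pi$]\label{det}
If $\tau$ is constant, then $G(u)=u^\lambda$ and $h(u)=u(1-u^\lambda)^{-\gamma}$. So $\E e^{-sZ^\lambda}=(1+s)^{-\gamma v}$, and $Z^\lambda$ is a gamma variable with shape $\gamma v$, in agreement with \citet{Janson06} and \citet{PRR16}.
\end{example}

\begin{example}[Geometric and Bernoulli $\pi$]\label{geom}
Let $\pi_k=(1-\pi_0)\rho(1-\rho)^{k-1}$ for $k\ge1$, where $0<\rho\le1$ and $\theta:=\rho-\pi_0<1$. Then $\gamma=\rho/(1+\theta)$ and
\[
\frac1{u(1-G(u))}=\frac{1-(1-\rho)u}{u(1-u)(1+\theta u)},\qquad h(u)=\frac{u}{(1-u)^{\gamma}(1+\theta u)^{1-\gamma}}.
\]
Euler's integral turns \eqref{mom}, with $k=1$, into
\begin{equation}\label{hyp}
\E Z^p=\frac{v\,\Gamma(v+p)}{\Gamma(v+1+(1-\gamma)p)}\;{}_2F_1\bigl((1-\gamma)p,\,v+p;\,v+1+(1-\gamma)p;\,-\theta\bigr)
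\end{equation}
for $-v<p<\lambda$. Both sides are analytic in $\operatorname{Re}p>-v$, so \eqref{hyp} holds for all $p>-v$. The case $\pi_0=0$ is the positive geometric law of Question~3.5 in PRR, and $\rho=1$ is their Bernoulli example. The case $\theta=0$, where $\tau+1$ is a positive geometric variable, is the Yule--Simon process considered by \citet{BRO}.
\end{example}

\begin{example}[A direct check of Theorem~\ref{THM3}]\label{check}
Take $b=w=1$ and $\pi_k=2^{-k-1}$. Then \eqref{hyp} gives $m_k:=\E Z^k=k!/\Gamma(2+k/2)$. This can be confirmed without our theorems. Each new ball is an immigrant with probability $1/2$, independently of the past. So if $Y_m$ counts the white balls among the first $m$, then
\[
\E[Y_m(Y_m+1)\cdots(Y_m+k-1)]=k!\prod_{i=2}^{m-1}\Bigl(1+\frac k{2i}\Bigr)\sim\frac{k!\,m^{k/2}}{\Gamma(2+k/2)},
\]
and $X_n=Y_{R_n}$ with $R_n\sim2n$. If $Z$ had the law $\UL(1;(2^{-k}/m_k))$, integration by parts would give $m_1=\frac12\sum_{k\ge1}2^{-k}m_{k+1}/m_k$. But $m_1=0.752\ldots$, while the first four terms on the right already contribute $0.777\ldots$
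\end{example}

\begin{example}[Infinite mean]
If $\pi_k=1/((k+1)(k+2))$, then $h(u)=-\log(1-u)$ and \eqref{cond} fails. Here $X_n(\log n)/n\to BZ$, where $Z$ is distributed as the maximum of $v$ independent standard exponentials. If instead $G(u)=1-\sqrt{1-u}$, then $h(u)=4(1-\sqrt{1-u})/(1+\sqrt{1-u})$. For $b=1$, the limit of $X_n/n$ then has distribution function $(4x/(1+x)^2)^w$ on $[0,1]$.
\end{example}

\subsection{Open problems}

\begin{question}
For deterministic $\pi$, \citet{PRR16} obtain the rate $n^{-\mu/(\mu+1)}$ in Kolmogorov distance. For which $\pi$ is the rate in Theorem~\ref{THM1} of order $1/\kappa_n$?
\end{question}

\begin{question}
Is there an explicit limit when immigrants arrive in i.i.d.\ batches of arbitrary size? The holding times of Section~\ref{secrep} are then no longer exponential.
\end{question}

\section{Proof of Theorem~\ref{THM1}}\label{secas}

Put $\Lambda_n=\sum_{i=0}^{n-1}\exp(-t_{N_i+1})$, so that $\E[X_n-w\mid\G]=B\Lambda_n$. By Lemma~\ref{lemH}, $\kappa_n$ is regularly varying with index $1-\gamma>0$.

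\begin{lemma}\label{mean}
Almost surely, $\Lambda_n/\kappa_n\to Z$. Moreover, $\Lambda_n\le CZ^*\kappa_n$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Since $T_{N_n}\le n<T_{N_n+1}$, we have $S_{N_n}\le R_n\le S_{N_n+1}$. As $H$ is increasing,
\begin{equation}\label{sand}
V_{N_n}Z_{N_n}\le\exp(-t_{N_n+1})H(R_n)\le Z_{N_n+1}.
\end{equation}
Almost surely, $N_n\to\infty$, and $V_j\to1$ because $\xi_j=O(\log j)$ and $S_j>j$. So both bounds in \eqref{sand} tend to $Z$. The strong law gives $N_n/n\to1/\mu$, also when $\mu=\infty$, and hence $R_n\sim\bar n$. Therefore $\exp(-t_{N_n+1})\sim Z/H(\bar n)$. This sequence is regularly varying with index $-\gamma>-1$, and Karamata's theorem yields
\[
\Lambda_n\sim\frac{nZ}{(1-\gamma)H(\bar n)}=Z\kappa_n.
\]
Similarly, \eqref{sand} and $R_i\ge i+1$ give $\Lambda_n\le Z^*\sum_{i=1}^n1/H(i)\le CZ^*\kappa_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}]
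Given $\G$, the variables $X_n-w$ are partial sums of independent indicators, with means $B\Lambda_n\to\infty$. The strong law for such sums gives $X_n/(B\Lambda_n)\to1$ almost surely. By Lemma~\ref{mean}, $X_n/\kappa_n\to BZ$. The remaining assertions follow from Lemma~\ref{lemH}, since $\kappa_n/\bar n^{1-\gamma}\to1/K$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corPA}]
The weights are the color counts, after $T_n$ draws and $n$ immigrations, of an urn in which each seed vertex and each immigrant has its own color. To realize this urn, make conditionally independent draws, using the probability vector $(\beta_ie^{-t_{j+1}})_{i\le s+j}$ when $j$ immigrants have arrived. For $j=0$ this vector is $(D_i)$. At the $j$th immigration it is multiplied by $V_j$, and the entry $1-V_j$ is appended. This operation turns a Dirichlet vector with parameter sum $S_j$ into a Dirichlet vector with one further parameter equal to $1$. So the proof of Lemma~\ref{rep} applies, with Dirichlet laws in place of beta laws.

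Condition on $\G$ and $(D_i)$. The number of times color $i$ is drawn in the first $m$ draws is a sum of independent indicators. Its mean is at most $\beta_i\Lambda_m$, and is asymptotic to $\beta_i\Lambda_m$ for fixed $i$. As above, this count divided by $\kappa_m$ tends to $Z\beta_i$.

For uniformity, note that $Z\beta_{s+j}\sim\xi_jH(S_j)/S_j\to0$. Given $\varepsilon>0$, choose $i_0\ge s$ with $Z\beta_i<\varepsilon$ for $i>i_0$. For large $m$, every color $i>i_0$ has mean count at most $2\varepsilon\kappa_m$. By Chernoff's bound, its count exceeds $4\varepsilon\kappa_m$ with probability at most $e^{-2\varepsilon\kappa_m/3}$. Only $s+N_m=O(m)$ colors are present, so by the Borel--Cantelli lemma no such count exceeds $4\varepsilon\kappa_m$ for large $m$. Now take $m=T_n$.
\end{proof}

\section{Proof of Theorem~\ref{THM2}}\label{secmom}

We first compute the moments of $Z$ and then decide when they are finite. If $\mu<\infty$, write $W=Z^\lambda$. In this case $h(1-)=\infty$, and \eqref{Z} reads
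\begin{equation}\label{LT}
\E e^{-sW}=u^v,\qquad\text{where }s=h(u)^{-\lambda},\quad0<u<1.
\end{equation}

\begin{lemma}\label{formula}
For real $p$ and any positive integer $k>\gamma p$,
\[
\E Z^p=\frac1{\Gamma(k-\gamma p)}\int_0^1h(u)^pf_k(u)\,du\in(0,\infty].
\]
\end{lemma}

\begin{proof}
If $\gamma=0$, then $Z$ has the law of $h(V_0)$ and $f_k=(k-1)!f_1$, which gives the claim. Let $\gamma>0$. In the parametrization \eqref{LT},
\[
-\frac d{ds}=\gamma h(u)^\lambda u(1-G(u))\frac d{du},\qquad-\frac{ds}s=\frac{\lambda\,du}{u(1-G(u))}.
\]
Differentiating \eqref{LT} repeatedly and using \eqref{h}, we get by induction
\[
\E[W^ke^{-sW}]=\gamma h(u)^{k\lambda}u(1-G(u))f_k(u),\qquad k\ge1.
\]
Substitute this into the identity
\[
\Gamma(k-\gamma p)\,\E W^{\gamma p}=\int_0^\infty s^{k-\gamma p}\,\E[W^ke^{-sW}]\,\frac{ds}s,
\]
which holds by Tonelli's theorem.
\end{proof}

\begin{lemma}\label{finite}
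$\E(BZ)^p<\infty$ if and only if $(a)$, $(b)$ or $(c)$ of Theorem~\ref{THM2} holds.
\end{lemma}

\begin{proof}
\textbf{Case $p<\lambda$.} We have $h(u)\sim u$ as $u\to0$ and $h(u)=(1-u)^{-\gamma+o(1)}$ as $u\to1$. By Lemma~\ref{formula} with $k=1$, $\E Z^p$ is finite exactly when $p>-v$. If $b=1$, then $v=w$. If $b>1$, then $v>w$ and $\E B^p$ is finite exactly when $p>-w$.

\smallskip\noindent\textbf{Case $p=\lambda<\infty$.} By \eqref{LT},
\begin{equation}\label{EW}
\E W=\lim_{u\to1}(1-u^v)h(u)^\lambda=vK^\lambda,
\end{equation}
and Lemma~\ref{lemH} applies.

\smallskip\noindent\textbf{Case $p=r\lambda$ with $r>1$.} Each of the conditions $\E\sigma^r<\infty$ and $\E W^r<\infty$ implies $K<\infty$, so we may assume this. Then $W=K^\lambda\lim_jW_j$, where $W_j=S_je^{-\lambda t_j}$.

Suppose that $\E\sigma^r<\infty$. For $z\ge0$ we have $(1+z)^r\le1+rz+C(z^{r\wedge2}+z^r)$. Hence, on $\{S_j=m\}$,
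\[
\E[W_{j+1}^r\mid\F_j]=W_j^r\,\frac{\E(1+\sigma/m)^r}{1+r\lambda/m}\le W_j^r\bigl(1+Cm^{-(r\wedge2)}\bigr).
\]
As $S_j\ge j+1$, it follows that $\sup_j\E W_j^r<\infty$, and Fatou's lemma gives $\E W^r<\infty$.

Conversely, suppose that $\E W^r<\infty$. Applying \eqref{EW} to the process restarted at time $t_1$ gives $\E[W\mid\F_1]=K^\lambda S_1e^{-\lambda t_1}$. By Jensen's inequality and the independence of $S_1$ and $t_1$, we get $\E S_1^r<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM2}]
Lemmas~\ref{formula} and~\ref{finite} give \eqref{mom} and the criterion for finiteness. If $\E X_\infty^p=\infty$, then $\E(X_n/\kappa_n)^p\to\infty$ by Fatou's lemma. Assume from now on that $\E X_\infty^p<\infty$.

Let $p>0$. Then $Z^*\in L^p$ by \eqref{max}. Lemma~\ref{mean} and dominated convergence give $B\Lambda_n/\kappa_n\to BZ$ in $L^p$. By Rosenthal's inequality for $p\ge2$, and Jensen's inequality for $p<2$,
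\[
\E\bigl[|X_n-w-B\Lambda_n|^p\bigm|\G\bigr]\le C\bigl(1+\Lambda_n^{p/2}\bigr).
\]
The right side has expectation $O(\kappa_n^{p/2})=o(\kappa_n^p)$. Thus $X_n/\kappa_n\to BZ$ in $L^p$, and the moments converge.

For negative $p$ it suffices, by uniform integrability, to show that $\E(X_n/\kappa_n)^{-s}$ is bounded for each $0<s<w$. By \eqref{post} and Jensen's inequality, $\E X_n^{-s}\le\E(R_nP_{N_n})^{-s}$. Since $R_n\ge n$ and $x/H(x)$ is eventually increasing, \eqref{sand} gives, for all $n$ beyond a deterministic value,
\[
R_nP_{N_n}\ge BV_{N_n}Z_{N_n}\frac{n}{H(n)}\ge C^{-1}\kappa_nBV_{N_n}Z_{N_n}.
\]
Given $T$, the variables $B$, $V_{N_n}$ and $Z_{N_n}$ are independent, and $\E[V_j^{-s}\mid T]=S_j/(S_j-s)\le v/(v-s)$. Hence $\E(X_n/\kappa_n)^{-s}\le C\,\E B^{-s}\,\E Z_*^{-s}$. This is finite by \eqref{max}, because $s<w\le v$.
\end{proof}

\section{The limit laws and the $\UL$ family}\label{secUL}

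We begin by inverting \eqref{Z}. For $k\ge v$, let $c_k$ be $v/k$ times the coefficient of $u^{k-v}$ in $(u/h(u))^k$.

\begin{proposition}\label{series}
The identity
\[
\P[Z\le x]=\sum_{k\ge v}\frac{c_k}{\Gamma(1+\gamma k)}\,x^k
\]
holds for all $x\ge0$ if $\mu<\infty$, and for all small $x\ge0$ if $\mu=\infty$.
\end{proposition}

\begin{proof}
The function $h$ is analytic near $0$, with $h(0)=0$ and $h'(0)=1$. Lagrange inversion gives $q(x)^v=\sum_kc_kx^k$ near $0$, which settles the case $\mu=\infty$. It also shows that $|c_k|\le C^k$. If $\gamma>0$, the series $F(y)=\sum_kc_ky^{\gamma k}/\Gamma(1+\gamma k)$ therefore converges for all $y\ge0$. For large $s$ we may integrate it term by term, and get
\[
s\int_0^\infty e^{-sy}F(y)\,dy=\sum_kc_ks^{-\gamma k}=\E e^{-sW}=s\int_0^\infty e^{-sy}\,\P[W\le y]\,dy.
\]
By uniqueness of Laplace transforms, $F(y)=\P[W\le y]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM3}]
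If $\pi$ is a point mass, then by Example~\ref{det}, $Z$ has density proportional to $x^{v-1}e^{-x^\lambda}$ and $a_\lambda=\lambda/v$. So $Z\sim\UL(v;(a_k))$.

Otherwise, let $d$ be the smallest possible value of $\sigma$, and let $g=\pi_{d-1}$. Then $d<\lambda$, so $\E Z^d<\infty$. From $u/h(u)=1-gu^d/d+O(u^{d+1})$ we get $c_v=1$, $c_{v+d}=-vg/d$, and $c_k=0$ for $v<k<v+d$. By Proposition~\ref{series}, the density of $Z$ near zero is proportional to
\[
x^{v-1}\biggl(1-\frac gd\cdot\frac{(v+d)\Gamma(1+\gamma v)}{\Gamma(1+\gamma(v+d))}\,x^d+O(x^{d+1})\biggr).
\]
The density of $\UL(v;(a_k))$ is proportional to
\[
x^{v-1}\biggl(1-\frac gd\cdot\frac v{\E Z^d}\,x^d+O(x^{d+1})\biggr).
\]
So the two laws can agree only if
\begin{equation}\label{need}
\E Z^d=\frac{v\,\Gamma(1+\gamma(v+d))}{(v+d)\,\Gamma(1+\gamma v)}.
\end{equation}
If $\mu<\infty$, Jensen's inequality gives $G(u)>u^\lambda$ on $(0,1)$, and hence $h(u)>u(1-u^\lambda)^{-\gamma}$. By Lemma~\ref{formula} with $k=1$,
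\[
\E Z^d>\frac v{\Gamma(1-\gamma d)}\int_0^1u^{v+d-1}(1-u^\lambda)^{-\gamma d}\,du=\frac{v\,\Gamma(1+\gamma(v+d))}{(v+d)\,\Gamma(1+\gamma v)}.
\]
If $\mu=\infty$, then $h(u)>u$ gives $\E Z^d>v/(v+d)$. In both cases \eqref{need} fails.
\end{proof}

\begin{remark}\label{gap}
Let $D_{k,n}=X_n(X_n+1)\cdots(X_n+k-1)$. The proof of Lemma~5.4 in PRR uses the claim that $\E[D_{k,n}\mid T]/\E D_{k,n}\to1$ almost surely. Their Lemma~4.3, cited for this, only provides a limit that may be random. The ratio is a deterministic multiple of $\prod_{i<n}(1+k/R_i)$, so its limit increases strictly with $\tau_1$ when the other $\tau_i$ are held fixed. The limit is therefore not constant unless $\pi$ is a point mass. In other words, biasing by a power of $X_n$ also changes the law of the immigration times.
\end{remark}

PRR characterize the $\UL$ laws by a fixed point equation. Let $\psi$ be a probability distribution on the positive integers, and let $X>0$ have $\E X^k<\infty$ whenever $\psi_k>0$. Let $X^{(\psi)}$ have density $\sum_{k:\psi_k>0}\psi_kx^k/\E X^k$ with respect to the law of $X$. The equation is
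\begin{equation}\label{fix}
X\overset{d}{=}VX^{(\psi)},\qquad V\sim\Beta(v,1)\text{ independent of }X^{(\psi)}.
\end{equation}
Their Question~3.1 asks whether solutions are unique up to scaling. In view of Theorem~\ref{THM3}, existence also needs a proof that does not use the urn. Our uniqueness proof is a one-dimensional convexity argument in the spirit of \citet{McCann}.

\begin{proposition}
For every real $v>0$ and every $\psi$, equation \eqref{fix} has a solution, and its law is unique up to scaling.
\end{proposition}

\begin{proof}
\textbf{Uniqueness.} Let $X$ be a solution and $Y=X^{(\psi)}$. Then $X$ has the density $f(x)=vx^{v-1}\E[Y^{-v};Y>x]$, and so $Y$ has no atoms. Thus $f$ is continuous on $(0,\infty)$ and positive exactly on an interval with left endpoint $0$, and
\[
\P[X\le x]=\P[Y\le x]+xf(x)/v.
\]
Let $y(t)$ be the logarithm of the $t$-quantile of $X$. For $\psi_k>0$, let $g_k=e^{ky}/\E X^k$, a probability density on $(0,1)$. Then $y$ is continuously differentiable, $y'>0$, and the last display becomes
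\[
\frac1{vy'(t)}=t-\sum_k\psi_k\int_0^tg_k.
\]
Take a second solution, marked by tildes, and put $\Delta=\tilde y-y$. Subtraction gives
\[
\frac{\Delta'(t)}{vy'(t)\tilde y'(t)}=\sum_k\psi_k\int_0^t(\tilde g_k-g_k).
\]
The right side is absolutely continuous on $[0,1]$ and vanishes at both ends. Multiply by $(\arctan\Delta)'$, integrate by parts over $[\varepsilon,1-\varepsilon]$, and let $\varepsilon\to0$. Since $\arctan$ is bounded, this yields
\[
\int_0^1\frac{(\Delta')^2}{v(1+\Delta^2)y'\tilde y'}=-\sum_k\psi_k\int_0^1(\arctan\Delta)(\tilde g_k-g_k).
\]
Now $\tilde g_k/g_k=e^{k(\Delta-\delta_k)}$ for a constant $\delta_k$. Subtracting $\arctan\delta_k$ from $\arctan\Delta$ leaves the $k$th integral unchanged and makes its integrand non-negative. So the right side is at most $0$. Hence $\Delta$ is constant, and the two solutions differ by a scaling.

\smallskip\noindent\textbf{Existence.} Suppose first that $\psi$ has finite support $A$. For a probability vector $a$ on $A$, let $X\sim\UL(v;a)$ and $\Psi(a)=(a_k\E X^k)_{k\in A}$. By Lemma~1.1 and Proposition~2.2(i) of PRR, $\Psi(a)$ is a probability vector and $X$ solves \eqref{fix} for $\Psi(a)$. The map $\Psi$ is continuous and sends each face of the simplex into itself. By a standard consequence of Brouwer's theorem, it is onto.

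For general $\psi$, fix $d$ with $\psi_d>0$. For $n\ge d$, take the solution just found for $\psi$ conditioned on $\{1,\dots,n\}$, scaled to have $d$th moment $1$. It has a $\UL$ law with $a_d\ge\psi_d$. Its density is therefore $x^{v-1}e^{-v\psi_dx^d/d}$ times a non-increasing function, so these solutions are stochastically dominated by a single law with all moments finite. A subsequence converges in distribution, with all moments, to some $X$ with $\E X^d=1$. By bounded convergence in the sum over $k$, equation \eqref{fix} passes to the limit. Finally, $X>0$ almost surely because $X^{(\psi)}>0$.
\end{proof}

\end{document}
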